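\documentclass[pre,aps,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Brownian yet non-Gaussian diffusion in quenched landscapes:\\
exact laws for the central peak and for the wings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusion in a frozen random landscape of diffusion coefficients. Among all interpretations of the noise and both standard ways of introducing the tracers, only the equilibrated Ito model has a linear mean squared displacement. We determine the asymptotic form of its displacement distribution. At long times the density is the Gaussian multiplied by the correlation function of the equilibrium concentration. This holds uniformly in space, without mixing assumptions, under a moment condition whose exponent cannot be lowered. For the Gamma landscape of Postnikov, Chechkin and Sokolov in dimension $d\geq2$, the central peak tends to $(d+1)/(d-1)$ times the height of the Gaussian. For the same landscape we find the logarithmic asymptotics of the wings with exact constants. The Laplace law ends at the correlation length, where it crosses over to a decay of the type $\exp(-c\,r^{3/2}/t^{1/2})$.
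\end{abstract}

\maketitle

\section{Introduction}

Tracers in many soft and biological materials spread with a mean squared displacement (MSD) proportional to time,
\begin{equation}
 \mathcal M(t)=2dD_0t,
 \label{Fick}
\end{equation}
although the probability density function (PDF) of their displacements is closer to a Laplace than to a Gaussian law \cite{Wang}. Here $d$ is the dimension of space. This Brownian yet non-Gaussian (BnG) diffusion is often modeled by a diffusion coefficient which fluctuates in time \cite{ChuS,Seno}.

Postnikov, Chechkin and Sokolov \cite{PCS} asked whether a frozen landscape $D(\mathbf x)$ can produce the same effect. They compared the initial diffusion coefficient with the homogenized one, and argued from bounds, an effective medium approximation and simulations that the only likely candidate is the Ito model started from equilibrium. They followed the passage from the Laplace to the Gaussian PDF numerically. Two features of this passage have been studied since.

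The first is the \textit{central peak}, also seen by Luo and Yi \cite{Luo}. Pacheco-Pozo and Sokolov found in two-dimensional simulations that it narrows under diffusive rescaling and roughly keeps its height. They first described it as a tent formed by particles which have not left their initial patch \cite{PS1}, and later showed numerically that returns to the patch are essential \cite{PS2}. Its limiting height and shape were not obtained. For lattice traps, related long-time effects have been treated by expansions in moments of the disorder \cite{DE}. Local limit theorems describe the propagator in a single environment \cite{Stenlund,CD} and, under stronger moment assumptions, on average \cite{AT}. The difficulty in the BnG landscape is that the average carries two factors of $1/D$, which has moments only below the order $(d+3)/2$.

The second feature is the form of the \textit{wings}. Exponential wings, up to logarithmic corrections, are generic for continuous time random walks \cite{BB}. Defaveri and Barkai recently extended this law to a one-dimensional lattice with independent quenched rates \cite{DB}. These results rest on counting jumps and do not cover a smooth correlated medium.

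Below we first turn the conclusion of Ref.~\cite{PCS} into a necessary and sufficient condition (Sec.~\ref{Short}). This step is elementary. The two main results follow: the exact long-time form of the PDF including its peak, Eq.~(\ref{Peak}), and the exact exponent of the wings, Eqs.~(\ref{WingG}) and (\ref{WingC}). No closure or weak-disorder approximation is made.

\section{Random diffusivity landscapes}

For an interpretation parameter $0\leq\alpha\leq1$, the position $\mathbf X_t$ of a tracer starting at the origin is the diffusion with generator
\begin{equation}
 L=D\Delta+\alpha\nabla D\cdot\nabla .
\end{equation}
The Ito case is $\alpha=0$. We write $\langle\cdot\rangle$ for the average over landscapes, $\mathrm E$ for the average over paths, and $\mathbb E$, $\mathbb P$ for the joint average and probability. We put $\|A\|_m=\langle|A|^m\rangle^{1/m}$. The sign $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between two positive constants. The constants $C,c>0$ may change from line to line.

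The field $D$ is assumed to be positive, stationary, ergodic, nonconstant and three times continuously differentiable. The supremum over the unit ball of $D$ and of these derivatives is assumed to have moments of all orders.

The normalized equilibrium concentration is $\nu=D^{\alpha-1}/\langle D^{\alpha-1}\rangle$. Whenever $\nu$ is used, we assume that it has a finite moment of some order larger than one. As in Ref.~\cite{PCS}, observables are averaged with the weight $w=\nu(\mathbf 0)$ for \textit{equilibrium sampling} and with $w=1$ for \textit{homogeneous sampling}. The sampled diffusion coefficient is $D_0=\langle wD(\mathbf 0)\rangle$.

\subsection{The Gamma landscape}

The landscape of Ref.~\cite{PCS} is $D(\mathbf x)=h(z(\mathbf x))$, where $z$ is a centered Gaussian field with covariance $\rho(\mathbf x)=\exp(-|\mathbf x|^2/2\lambda^2)$. The increasing function $h$ maps the standard normal law to the Gamma law with density proportional to $D^{b-1}e^{-\beta D/D_0}$, where
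\[
 \beta=(d+1)/2 .
\]
The short-time Laplace PDF requires $b=\beta+1$ for the equilibrated Ito case and $b=\beta$ for homogeneous sampling \cite{PCS}. Matching the tails of the two laws gives
\begin{equation}
 h(z)\simeq\frac{D_0z^2}{2\beta}\quad(z\to+\infty),\qquad
 \ln h(z)\simeq-\frac{z^2}{2b}\quad(z\to-\infty),
 \label{hasym}
\end{equation}
and $h'/h\leq C(1+|z|)$. Since $h''=-zh'-h'^2[(b-1)/h-\beta/D_0]$, the higher derivatives grow at most polynomially, and our assumptions hold. The moment $\langle D^{-p}\rangle$ is finite exactly for $p<b$.

We will twice use the decomposition
\begin{equation}
 z(\mathbf x)=\rho(\mathbf x)z(\mathbf 0)+\tilde z(\mathbf x),
 \label{split}
\end{equation}
in which the field $\tilde z$ is independent of $z(\mathbf 0)$.

\subsection{The Ito model as a time change}

For $\alpha=0$ put $D^*=\langle1/D\rangle^{-1}$, so that $\nu=D^*/D$. Under equilibrium sampling $D_0=D^*$. Let $\mathbf B_u$ be a Brownian motion, independent of the landscape, with PDF
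\[
 G(\mathbf x,u)=(4\pi D^*u)^{-d/2}\exp(-|\mathbf x|^2/4D^*u).
\]
The tracer follows the path of $\mathbf B$ with a random clock:
\begin{equation}
 \mathbf X_{T(u)}=\mathbf B_u,\qquad T(u)=\int_0^u\nu(\mathbf B_v)\,dv .
 \label{clock}
\end{equation}
Its transition density is $q_t(\mathbf x,\mathbf y)\nu(\mathbf y)$, where $q_t$ is the continuous symmetric kernel of the self-adjoint semigroup $e^{tL}$ on $L^2(\nu\,d\mathbf x)$. The observed PDF is
\begin{equation}
 P(\mathbf x,t)=\langle w\,q_t(\mathbf 0,\mathbf x)\,\nu(\mathbf x)\rangle .
 \label{PDF}
\end{equation}

\section{Short-time behavior: Which models are Brownian}
\label{Short}

\textit{For every landscape of our class, as $t\to0$,}
\begin{equation}
 \mathcal M(t)=2dD_0t-A\,\langle w|\nabla D|^2\rangle\,t^2+o(t^2),\qquad
 A=\begin{cases} d(1-\alpha)+\alpha(2-\alpha)&\text{(homogeneous)},\\ \alpha^2&\text{(equilibrium)}.\end{cases}
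 \label{MSD}
\end{equation}
\textit{Equation (\ref{Fick}) holds at all times if and only if $\alpha=0$ and the sampling is the equilibrium one.}

To derive this, cover space by unit balls and sum the moments of the local suprema. This shows that $D$ and its first three derivatives are bounded by $\mathcal K(1+|\mathbf x|)^{1/2}\leq\mathcal K^2+1+|\mathbf x|$, where the random number $\mathcal K$ has all moments. By Gronwall's inequality the process does not explode, and the moments of $\sup_{t\leq1}|\mathbf X_t|$ are bounded by polynomials in $\mathcal K$.

We may therefore apply Dynkin's formula twice to $|\mathbf x|^2$ and use dominated convergence. The coefficient of $t^2$ is the $w$-weighted mean of
\[
 \tfrac12L^2|\mathbf x|^2\big|_{\mathbf x=\mathbf 0}=(d+2\alpha)D\Delta D+\alpha(d+\alpha)|\nabla D|^2 .
\]
Here $w\propto D^a$, with $a=0$ or $a=\alpha-1$. The divergence of the stationary field $D^{1+a}\nabla D$ has zero mean, so $\langle wD\Delta D\rangle=-(1+a)\langle w|\nabla D|^2\rangle$. This gives Eq.~(\ref{MSD}), and $A>0$ in all cases except the equilibrated Ito one.

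Linearity in that case is familiar from trap models \cite{HK,PCS}. By stationarity and the symmetry of $q_t$,
\[
 \frac{\mathcal M'(t)}{2d}=D^*\int\langle\nu(\mathbf 0)q_t(\mathbf 0,\mathbf x)\rangle\,d\mathbf x
 =D^*\int\langle q_t(\mathbf 0,-\mathbf x)\nu(-\mathbf x)\rangle\,d\mathbf x=D^* .
\]
The equilibrium part of the criterion can also be read off from the general theory of reversible processes \cite{DFGW}. From now on $\alpha=0$.

\section{Long-time behavior: The central peak}

\textit{Let $\langle\nu^p\rangle<\infty$ for some $p>\max(2,1+d/2)$. Under equilibrium sampling, as $t\to\infty$ and uniformly in $\mathbf x$,}
\begin{equation}
 P(\mathbf x,t)=\mathcal C(\mathbf x)\,G(\mathbf x,t)+o(t^{-d/2}),\qquad
 \mathcal C(\mathbf x)=\langle\nu(\mathbf 0)\nu(\mathbf x)\rangle .
 \label{Peak}
\end{equation}
\textit{The threshold for $p$ cannot be lowered. Under homogeneous sampling the same formula holds with $\mathcal C$ replaced by $1$, and $p>\max(1,d/2)$ suffices.}

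Both formulas follow from one estimate. If $\langle\nu^p\rangle<\infty$ with $p\geq1$, and if $1\leq m<\infty$ satisfies $p/m>d/2-1$, then
\begin{equation}
 \sup_{\mathbf x}\|q_t(\mathbf 0,\mathbf x)-G(\mathbf x,t)\|_m=o(t^{-d/2}).
 \label{LLT}
\end{equation}
Indeed, one applies H\"older's inequality in Eq.~(\ref{PDF}), with $m=p/(p-2)$ for equilibrium sampling and $m=p/(p-1)$ for homogeneous sampling. We prove Eq.~(\ref{LLT}) in the next two subsections.

\subsection{Self-averaging of the clock}

Let $\mathbf B$ be either a Brownian bridge from $\mathbf 0$ to $\mathbf x$ of duration $u$, or a Brownian motion with a constant drift. We claim that
\begin{equation}
 \mathbb E\,|T(u)/u-1|\to0\qquad(u\to\infty),
 \label{LLN}
\end{equation}
uniformly in the endpoint or in the drift.

By stationarity, replacing $\nu$ with $\min(\nu,K)$ changes $T(u)/u$ in the mean by $\langle(\nu-K)_+\rangle$, which is small for large $K$. Let $S(d\mathbf k)$ be the spectral measure of the centered truncated field. The endpoint and the drift affect only the phase of $\mathrm E\,e^{i\mathbf k\cdot(\mathbf B_v-\mathbf B_{v'})}$. Hence in both cases the variance of the truncated time average is at most
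\[
 \int S(d\mathbf k)\int_0^1\!\!\int_0^1\exp\big[-D^*|\mathbf k|^2u\,|a-a'|\,(1-|a-a'|)\big]\,da\,da' .
\]
This tends to $S(\{\mathbf 0\})$, which vanishes by ergodicity. Equation (\ref{LLN}) follows.

\subsection{Averaging over Brownian bridges}

For nonnegative functions $f$ and $\phi$, the substitution $s=T(u)$ gives
\[
 \mathrm E\int_0^\infty f(s)\phi(\mathbf X_s)\,ds=\mathrm E\int_0^\infty f(T(u))\phi(\mathbf B_u)\nu(\mathbf B_u)\,du .
\]
Conditioning on $\mathbf B_u$ and cancelling $\nu(\mathbf x)$, we obtain for almost every $\mathbf x$
\begin{equation}
 \int_0^\infty f(s)\,q_s(\mathbf 0,\mathbf x)\,ds=\int_0^\infty G(\mathbf x,u)\,\mathrm E_{u,\mathbf x}f(T(u))\,du ,
 \label{bridge}
\end{equation}
where $\mathrm E_{u,\mathbf x}$ is the bridge average. Combining such a representation with Jensen's inequality is an idea of Lieb \cite{Lieb}, who used it to count bound states. The bounds below are uniform in $\mathbf x$, so they extend to every $\mathbf x$ by continuity of $q_s$ and Fatou's lemma.

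For each fixed path, Jensen's inequality and stationarity give
\[
 \langle(T/u)^p\rangle\leq\langle\nu^p\rangle,\qquad \langle(T/u)^{-m}\rangle\leq\langle\nu^{-m}\rangle<\infty .
\]
By Markov's inequality,
\begin{equation}
 \mathbb P\big(t\leq T(u)\leq2t\big)^{1/m}\leq C\min\big[(u/t)^{p/m},\,t/u\big].
 \label{dom}
\end{equation}
The right-hand side, multiplied by $u^{-d/2}$, is integrable at infinity. It is integrable at zero because $p/m>d/2-1$.

Take for $f$ the indicator of $[t,2t]$. Minkowski's inequality in Eq.~(\ref{bridge}) yields $\|\int_t^{2t}q_s(\mathbf 0,\mathbf 0)ds\|_m\leq Ct^{1-d/2}$. Since $q_s(\mathbf 0,\mathbf 0)$ decreases in $s$,
\begin{equation}
 \|q_t(\mathbf 0,\mathbf 0)\|_m\leq Ct^{-d/2}\qquad\text{for all }t>0 .
\end{equation}

Next, $\partial_tq_t(\mathbf 0,\mathbf x)$ is the scalar product in $L^2(\nu\,d\mathbf x)$ of $q_{t/4}(\mathbf 0,\cdot)$ with $Le^{tL/2}q_{t/4}(\mathbf x,\cdot)$. By the spectral theorem the norm of $Le^{tL/2}$ is at most $1/t$. Thus $|\partial_tq_t(\mathbf 0,\mathbf x)|\leq t^{-1}[q_{t/2}(\mathbf 0,\mathbf 0)q_{t/2}(\mathbf x,\mathbf x)]^{1/2}$, and by stationarity
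\begin{equation}
 \|\partial_tq_t(\mathbf 0,\mathbf x)\|_m\leq Ct^{-1-d/2}.
 \label{deriv}
\end{equation}

Now fix $0<\eta<1$ and a Lipschitz probability density $f$ supported in $[1,1+\eta]$. Let $\bar q$ and $\bar G$ be the averages of $q_s(\mathbf 0,\mathbf x)$ and $G(\mathbf x,s)$ with the weight $t^{-1}f(s/t)\,ds$. By Eq.~(\ref{deriv}) and its analogue for $G$, they differ in norm from the values at $s=t$ by at most $C\eta t^{-d/2}$. By Eq.~(\ref{bridge}),
\[
 \|\bar q-\bar G\|_m\leq\frac1t\int_0^\infty G(\mathbf 0,u)\Big[\mathbb E\big|f(T(u)/t)-f(u/t)\big|^m\Big]^{1/m}du .
\]

Take $M>2$. Outside the interval $t/M\leq u\leq Mt$ we have $f(u/t)=0$. Equation (\ref{dom}) bounds this part by $t^{-d/2}$ times a number which is independent of $t$ and vanishes as $M\to\infty$. Inside the interval, the difference of the two values of $f$ is at most $C_f\min(1,M|T(u)/u-1|)$, so this part is $o(t^{-d/2})$ by Eq.~(\ref{LLN}). Letting $t\to\infty$, then $M\to\infty$, and then $\eta\to0$ proves Eq.~(\ref{LLT}).

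\subsection{Sharpness of the moment condition}

For $d\leq2$, Eq.~(\ref{LLT}) holds for every $m$. Therefore
\[
 P(\mathbf 0,t)\geq\langle\min(\nu,K)^2q_t(\mathbf 0,\mathbf 0)\rangle\simeq\langle\min(\nu,K)^2\rangle\,G(\mathbf 0,t)
\]
for every $K$. If $\langle\nu^2\rangle=\infty$, the ratio $P(\mathbf 0,t)/G(\mathbf 0,t)$ diverges.

For $d\geq3$ take a Gamma landscape with any shape parameter $2<b<1+d/2$. Choose a ball around the origin so small that the minimum $\rho_0$ of $\rho$ on it satisfies $b/\rho_0^2<1+d/2$. Choose $K$ so that $|\tilde z|\leq K$ on the ball with probability at least $1/2$. If in addition $z(\mathbf 0)\leq-y$, then $z\leq K-\rho_0y$ on the ball.

Fix $y$ so that the value $z=K-\rho_0y$ corresponds to $\nu=t$. By Eq.~(\ref{hasym}), the event just described has probability $t^{-b/\rho_0^2+o(1)}$. On this event $w\geq t$, and the tracer stays in the ball until time $t$ whenever $\mathbf B$ stays there until time $1$. The ball thus carries a probability of at least $t^{1-b/\rho_0^2+o(1)}\gg t^{-d/2}$. Equation (\ref{Peak}) fails, although all moments of order below $b$ exist.

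\subsection{Height, shape and origin of the peak}

The equilibrated Gamma landscape has $b=(d+3)/2$, so Eq.~(\ref{Peak}) applies in every $d\geq2$. The moments of the Gamma law give
\begin{equation}
 \lim_{t\to\infty}\frac{P(\mathbf 0,t)}{G(\mathbf 0,t)}=\frac{\langle D^{-2}\rangle}{\langle D^{-1}\rangle^2}=\frac{b-1}{b-2}=\frac{d+1}{d-1}.
\end{equation}
In $d=1$ the second moment of $\nu$ is infinite and the ratio diverges.

Table \ref{Tab} compares these limits with the same ratio for the short-time Laplace PDFs of Ref.~\cite{PCS}. In $d=2$ the two values coincide. This agrees with the observation that the peak narrows without lowering \cite{PS1,PS2}, and shows that the equality of heights is special to two dimensions.

\begin{table}[h]
\caption{The ratio $P(\mathbf 0,t)/G(\mathbf 0,t)$ in the equilibrated Gamma landscape.\label{Tab}}
\begin{tabular}{|c|c|c|c|}\hline
 & $d=1$ & $d=2$ & $d=3$\\ \hline
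 Laplace PDF & $\sqrt\pi$ & $3$ & $\sqrt{8\pi}$\\ \hline
 $t\to\infty$ & $\infty$ & $3$ & $2$\\ \hline
\end{tabular}
\end{table}

For $d\geq2$, expanding $\nu$ in Hermite polynomials of $z$ expresses $\mathcal C-1$ as a power series in $\rho$ with nonnegative coefficients and no constant term. Hence $\mathcal C$ decreases with distance and $0<\mathcal C-1\leq2\rho/(d-1)$, so the peak has a fixed width of order $\lambda$. Moreover,
\[
 \mathcal C(\mathbf 0)-\mathcal C(\mathbf x)=\tfrac12\langle[\nu(\mathbf x)-\nu(\mathbf 0)]^2\rangle\leq\tfrac12|\mathbf x|^2\langle|\nabla\nu|^2\rangle .
\]
The last average is finite because $|\nabla\nu|\leq C(1+|z|)\nu|\nabla z|$ and $b>2$. The limiting peak therefore has a rounded top, and any cusp belongs to the corrections.

Particles which never leave their patch also belong to the corrections. If $u_*$ is the exit time of $\mathbf B$ from a fixed ball, the inequalities of Markov, H\"older and Minkowski bound their fraction by
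\[
 t^{1-p}\,\mathbb E[\nu(\mathbf 0)T(u_*)^{p-1}]\leq t^{1-p}\langle\nu^p\rangle\,\mathrm E\,u_*^{p-1}=o(t^{-d/2}).
\]
The persistent peak consists of returning particles, as the simulations of Ref.~\cite{PS2} suggested.

Under homogeneous sampling $b=(d+1)/2>\max(1,d/2)$ for $d\geq2$. The peak seen in that case in Ref.~\cite{PCS} is thus transient: its height relative to the Gaussian tends to one.

\section{Large displacements: The wings}

Consider the equilibrated Gamma landscape in any $d\geq1$. Let $Q(r,t)=\int_{x_1\geq r}P(\mathbf x,t)\,d\mathbf x$ be the tail of the displacement projected on an axis.

\textit{Let $r>0$ and $t>0$ vary in any way such that $r^2/D_0t\to\infty$. Then}
\begin{align}
 -\ln Q&\simeq\frac{r^2}{4D_0t} &&\text{if }\ \frac{r\lambda}{D_0t}\to0,\label{WingG}\\
 -\ln Q&\simeq\sqrt{\frac{\beta}{D_0t}}\;\lambda\,\Phi(r/\lambda) &&\text{if }\ \frac{r\lambda}{D_0t}\to\infty .\label{WingC}
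\end{align}
\textit{The function $\Phi$ is independent of $d$. It is given by}
\begin{equation}
 \Phi(r)=\left[\int_0^r\frac{ds}{\zeta(s)}\right]^{3/2},\qquad
 \zeta(s)=\int_0^r\frac{e^{-(s-s')^2/2}}{\zeta(s')^2}\,ds' ,
 \label{IE}
\end{equation}
\textit{where the integral equation has a unique positive continuous solution on $[0,r]$. Its limits are}
\begin{equation}
 \Phi(r)=r\left[1+\frac{r^2}{24}+O(r^4)\right]\quad(r\to0),\qquad
 \Phi(r)\simeq\frac{r^{3/2}}{(2\pi)^{1/4}}\quad(r\to\infty).
 \label{Philim}
\end{equation}

For $r\ll\lambda$, Eq.~(\ref{WingC}) gives the Laplace exponent $r\sqrt{\beta/D_0t}$ of Ref.~\cite{PCS}. For $r\gg\lambda$ it gives
\begin{equation}
 -\ln Q\simeq\left[\frac{(d+1)\,r^3}{\sqrt{8\pi}\,\lambda D_0t}\right]^{1/2}.
 \label{far}
\end{equation}

The mechanism is an optimal fluctuation. A fast tracer needs a channel of high diffusivity $D$ along its whole way. The channel costs about $rD/\lambda D_0$ in the exponent and the passage costs $r^2/Dt$, and the two balance at the order of Eq.~(\ref{far}). The cost of a channel of prescribed height in a Gaussian field was studied in Ref.~\cite{AMS}. Here the profile has to be optimized together with the motion.

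In the rest of this section $D_0=\lambda=1$, so that $\nu=1/h(z)$ and $\mathbf B$ has generator $\Delta$. We use three published facts about a centered Gaussian process $\xi$ with Cameron--Martin norm $\|\cdot\|_H$.
\begin{itemize}
\item[(i)] For a symmetric set $\mathcal A$ and $g\in H$, $\mathrm{Prob}(\xi-g\in\mathcal A)\geq e^{-\|g\|_H^2/2}\,\mathrm{Prob}(\xi\in\mathcal A)$ \cite{Bog}.
\item[(ii)] If $|F(\xi+g)-F(\xi)|\leq\Lambda\|g\|_H$ for all $g\in H$, the mean of $e^F$ is at most $\exp(\bar F+\Lambda^2/2)$, where $\bar F$ is the mean of $F$ \cite{Bog}.
\item[(iii)] The probability of an intersection of closed symmetric convex sets is at least the product of their probabilities \cite{Royen}.
\end{itemize}

\subsection{The optimal channel}

For a positive continuous function $\chi$ on $[0,r]$ define
\[
 \zeta_\chi(\mathbf x)=\int_0^r\rho(\mathbf x-s\mathbf e_1)\chi(s)\,ds,\qquad
 \sigma^2=\int_0^r\!\!\int_0^r\rho(s-s')\chi(s)\chi(s')\,ds\,ds',\qquad
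 I=\int_0^r\frac{ds}{\zeta_\chi(s)} .
\]
A scalar argument denotes a point on the first axis. In the Cameron--Martin space of $z$ we have $\|\zeta_\chi\|_H=\sigma$. Put
\begin{equation}
 \Phi_-[\chi]=\frac1\sigma\left(\int_0^r\sqrt\chi\,ds\right)^2,\qquad \Phi_+[\chi]=\sigma I .
\end{equation}
For any two such functions $\chi$ and $\hat\chi$, the Cauchy--Schwarz inequality gives
\[
 \left(\int\sqrt\chi\right)^2\leq\int\chi\zeta_{\hat\chi}\int\frac1{\zeta_{\hat\chi}}
 \leq\|\zeta_\chi\|_H\|\zeta_{\hat\chi}\|_H\int\frac1{\zeta_{\hat\chi}},
\]
that is, $\Phi_-[\chi]\leq\Phi_+[\hat\chi]$.

To obtain equality, minimize $\frac12\|\zeta\|_H^2+\int_0^rds/\zeta_+(s)$ over $\zeta\in H$, with $1/0=\infty$. This functional is strictly convex and coercive, and it is weakly lower semicontinuous by Fatou's lemma. It therefore has a unique minimizer. Elements of $H$ are Lipschitz, so finiteness of the integral forces the minimizer to be positive on all of $[0,r]$.

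The Euler--Lagrange equation is $\zeta=\zeta_\chi$ with $\chi=\zeta^{-2}$, which is Eq.~(\ref{IE}). Conversely, every positive solution gives a critical point and hence the minimizer. For this $\chi$ we have $\sigma^2=\int\sqrt\chi=I$, so $\Phi_-=\Phi_+=I^{3/2}=\Phi(r)$. Consequently, for every $\chi$,
\begin{equation}
 \Phi_-[\chi]\leq\Phi(r)\leq\Phi_+[\chi].
 \label{sandwich}
\end{equation}

Take $\chi=1$. For small $r$, $\sigma^2=r^2[1-r^2/12+O(r^4)]$ and $I=(r^2/\sigma^2)[1+O(r^4)]$. For large $r$, $\sigma^2\simeq\sqrt{2\pi}\,r$ and $I\simeq r/\sqrt{2\pi}$. In both limits the two bounds in Eq.~(\ref{sandwich}) agree, which proves Eq.~(\ref{Philim}).

Now let $\chi(s)=\omega(s/r)$, where $\omega$ is a fixed positive continuous function on $[0,1]$. We will show that, in the regime of Eq.~(\ref{WingC}),
\begin{equation}
 [1-o(1)]\sqrt{\beta/t}\;\Phi_-[\chi]\leq-\ln Q\leq[1+o(1)]\sqrt{\beta/t}\;\Phi_+[\chi].
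 \label{goal}
\end{equation}
This suffices. Every sequence has a subsequence along which $r$ tends to $0$, to $\infty$, or to a finite $r_0>0$. We take $\omega=1$ in the first two cases and the optimal function for $r_0$ in the third. In each case $\Phi_+/\Phi_-\to1$.

It is convenient to introduce
\[
 \ell=\min(r,1),\qquad N=r/\ell,\qquad Y=\sqrt{r\ell/t}.
\]
The regime of Eq.~(\ref{WingC}) is exactly $Y\to\infty$. With constants depending only on $\omega$, we have $\zeta_\chi\asymp\ell$ on the segment, $\sigma^2\asymp r\ell$, and $\Phi_\pm/\sqrt t\asymp NY$. Factors $e^{O(N)}$ in $Q$ are thus negligible. Below, $\epsilon>0$ is small and is sent to zero last. Constants called $C$ do not depend on it, while $C_\epsilon$ may.

\subsection{Upper bound on the probability}

Let $u_r$ be the first time at which the first coordinate of $\mathbf B$ reaches $r$. A tracer counted in $Q$ has $T(u_r)\leq t$. For fixed $\mathbf B$ and fixed $\tilde z$ in Eq.~(\ref{split}), the indicator of this event increases with $z(\mathbf 0)$, while the weight $\nu(\mathbf 0)$ decreases. The two are negatively correlated, so
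\begin{equation}
 Q(r,t)\leq\mathbb P\big(T(u_r)\leq t\big).
 \label{noweight}
\end{equation}

Consider the slabs $(j-1)\delta\leq x_1\leq j\delta$, $j=1,\dots,n$, with $n\delta\leq r$. Let $\mu_j$ be the occupation measure of $\mathbf B$ in slab $j$ between the first arrivals at its left and right faces, and let $\tau_j$ be its total mass. By the strong Markov property the $\tau_j$ are independent. Deleting the excursions to the left turns the first coordinate into a reflected Brownian motion, so $\tau_j$ has the law of the exit time from $(-\delta,\delta)$. In particular,
\begin{equation}
 \mathrm E\,e^{-\kappa\tau_j}=\frac1{\cosh(\delta\sqrt\kappa)},\qquad \mathbb P(\tau_j\leq u)\leq2e^{-\delta^2/4u}.
 \label{tau}
\end{equation}
In this subsection $n=\lceil N/\epsilon\rceil$ and $\delta=r/n\leq\epsilon\ell$.

Define $\psi(z)=2\beta(1-\epsilon)/(z+K)^2$ for $z\geq0$, and continue it by its tangent for $z<0$. It is convex and decreasing. By Eq.~(\ref{hasym}), $\psi\leq1/h$ on the whole line if $K=K(\epsilon)$ is large enough. Put $Z_j=\tau_j^{-1}\int z\,d\mu_j$ and $y_j=(Z_j)_++K$. Jensen's inequality gives
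\begin{equation}
 T(u_r)\geq\sum_j\tau_j\psi(Z_j)\geq2\beta(1-\epsilon)\sum_j\frac{\tau_j}{y_j^2}.
\end{equation}
Let $\chi_j$ be the integral of $\chi$ over the $j$th interval. By the Cauchy--Schwarz and H\"older inequalities,
\[
 \int_0^r\sqrt\chi\,ds\leq\sum_j\sqrt{\delta\chi_j}\leq
 \Big(\sum_j\frac{\delta^2}{\tau_j}\Big)^{1/4}\Big(\sum_j\frac{\tau_j}{y_j^2}\Big)^{1/4}\Big(\sum_j\chi_jy_j\Big)^{1/2}.
\]
Set $U^2=\sum_j\delta^2/2\tau_j$ and $V=\sigma^{-1}\sum_j\chi_jy_j$. The event $T(u_r)\leq t$ then implies
\begin{equation}
 \frac{U^2+V^2}2\geq UV\geq\sqrt{(1-\epsilon)\beta/t}\;\Phi_-[\chi].
 \label{UV}
\end{equation}

It remains to bound exponential moments. The second relation in Eq.~(\ref{tau}) gives $\mathrm E\,e^{(1-\epsilon)U^2/2}\leq(2/\epsilon)^n$.

For $V$, fix the path. We have $V\leq\max_JV_J+CK\sqrt N$, where $J$ runs over the $2^n$ subsets of slabs and $V_J=\sigma^{-1}\sum_{j\in J}\chi_jZ_j$ is a centered Gaussian variable. For $s$ in interval $i$ and $s'$ in interval $j$,
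\[
 0\leq\langle Z_iZ_j\rangle\leq\rho\big((|s-s'|-2\delta)_+\big),
\]
since transverse separation only lowers the covariance. The nonnegative function $\rho((|s|-2\delta)_+)-\rho(s)$ has integral $4\delta$. Therefore
\[
 \langle V_J^2\rangle\leq1+Cr\delta/\sigma^2\leq1+C\epsilon .
\]
Also $V^2\leq(1+\epsilon)\max_JV_J^2+C_\epsilon N$. For a sufficiently large constant $C_1\geq1$, it follows that $\langle e^{(1-C_1\epsilon)V^2/2}\rangle\leq2^n\epsilon^{-1/2}e^{C_\epsilon N}$ for every path.

Together these bounds give $\mathbb E\,e^{(1-C_1\epsilon)(U^2+V^2)/2}\leq e^{C_\epsilon N}$. Markov's inequality, with Eqs.~(\ref{noweight}) and (\ref{UV}), proves the first inequality in Eq.~(\ref{goal}).

\subsection{Lower bound on the probability}

Put $\delta=\epsilon\ell$ and consider the tube of points within distance $\delta$ of the segment from $\mathbf 0$ to $(r+\delta)\mathbf e_1$. Since $|\nabla\zeta_\chi|\leq C\ell$, the function $\zeta_\chi$ changes in the tube only by a factor $1+O(\epsilon)$ over distances of order $\delta$. Define $\theta>0$ by $\theta^4=\beta I^2/t\sigma^2$. Then $(\theta\zeta_\chi)^2\asymp Y$ in the tube.

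We first prescribe the landscape. Choose $K$ so that $|z|\leq K$ on a unit ball with probability at least $1/2$. The tube is covered by $O(N)$ such balls. By (i) and (iii), the event that $|z-\theta\zeta_\chi|\leq K$ throughout the tube has probability at least
\begin{equation}
 \exp(-\theta^2\sigma^2/2-CN).
 \label{cost1}
\end{equation}
On this event, Eq.~(\ref{hasym}) gives $\nu\simeq2\beta/(\theta\zeta_\chi)^2\asymp1/Y$ uniformly in the tube. In particular $w\geq c/Y$.

We next prescribe the path. Let $\gamma(u)$ move along the axis from $0$ to $r+\delta$ with the position-dependent speed
\[
 v(s)=(1+C_2\epsilon)\frac{2\beta I}{\theta^2t\,\zeta_\chi(s)},
\]
and then stay at rest. It arrives at an operational time of order $Yt$. We require $|\mathbf B_u-\gamma(u)\mathbf e_1|\leq\delta$ for all $u\leq C_3Yt$, with $C_3$ large enough to include the arrival.

When both requirements hold, the physical time of arrival is
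\[
 [1+O(\epsilon)]\int_0^r\frac{2\beta}{\theta^2\zeta_\chi^2}\,\frac{ds}{v}=\frac{1+O(\epsilon)}{1+C_2\epsilon}\,t .
\]
This is at most $t$ if $C_2$ is large enough. Since $\nu\geq c/Y$ in the tube, we also have $T(C_3Yt)\geq t$ for large $C_3$. At time $t$ the tracer is therefore within $\delta$ of $(r+\delta)\mathbf e_1$ and is counted in $Q$.

By (i) and the usual bound for Brownian motion staying in a ball, the requirement on the path has probability at least
\begin{equation}
 c\exp\Big(-\frac14\int_0^{r+\delta}v\,ds-\frac{CYt}{\delta^2}\Big)
 =c\exp\Big(-[1+O(\epsilon)]\frac{\beta I^2}{2\theta^2t}-\frac{CN}{\epsilon^2Y}\Big).
 \label{cost2}
\end{equation}
By the choice of $\theta$, both $\theta^2\sigma^2/2$ and $\beta I^2/2\theta^2t$ equal $\frac12\sqrt{\beta/t}\,\Phi_+[\chi]$. The remaining terms in Eqs.~(\ref{cost1}) and (\ref{cost2}), and the logarithm of $c/Y$, are $o(NY)$. This proves the second inequality in Eq.~(\ref{goal}), and with it Eq.~(\ref{WingC}).

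\subsection{The Gaussian part of the wings}

Let now $r^2/t\to\infty$ and $r/t\to0$, so that $t\to\infty$. The upper bound amounts to showing that a weak random killing rate acts like its mean. This is known for independent and for Poissonian potentials \cite{KMZ,Ruess}. We prove it here for our correlated field.

Put $\kappa=r^2/4t^2\to0$. By Eq.~(\ref{noweight}),
\begin{equation}
 Q\leq e^{\kappa t}\,\mathbb E\,e^{-\kappa T(u_r)}.
 \label{Cheb}
\end{equation}
Fix $M,K,\eta>0$. Use the slabs introduced above with the integer width $\delta=\lceil M/\sqrt\kappa\rceil$ and with $n=\lfloor r/\delta\rfloor\to\infty$. Cut each slab into layers of unit width, and let $R_j$ be the sum of the squared $\mu_j$-masses of its layers. The pairs $(\tau_j,R_j)$ are independent and identically distributed.

Call slab $j$ good if $\kappa^2R_j\leq\eta$. By Brownian scaling, $R_j/\delta^4$ has the law of the same sum for a slab of unit width cut into layers of width $1/\delta$. That sum tends to zero, because the occupation measure of the first coordinate has no atoms. Since $\kappa\delta^2\to M^2$, a slab is good with probability $1-o(1)$.

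Let $\mu$ be the sum of the good $\mu_j$. The function $\nu_K(z)=\min(1/h(z),K)$ has a finite Lipschitz constant $L_K$, and its mean $m_K$ tends to $1$ as $K\to\infty$. We have $T(u_r)\geq\int\nu_K(z)\,d\mu$. For $g\in H$, the reproducing property and $\rho\geq0$ give
\[
 \Big(\int|g|\,d\mu\Big)^2\leq\|g\|_H^2\iint\rho(\mathbf x-\mathbf y)\,\mu(d\mathbf x)\mu(d\mathbf y)
 \leq C\|g\|_H^2\sum_{j\ \mathrm{good}}R_j .
\]
The last step uses the summability of $\rho$ over the distances between layers. Applying (ii) for a fixed path, and then averaging over paths with Eq.~(\ref{tau}), we get
\[
 \mathbb E\,e^{-\kappa T(u_r)}\leq\mathrm E\prod_{j\ \mathrm{good}}e^{-\kappa m_K\tau_j+CL_K^2\eta}
 \leq\left[\frac{e^{CL_K^2\eta}}{\cosh(M\sqrt{m_K})}+o(1)\right]^n .
\]
Here $n\simeq r\sqrt\kappa/M$. After the limit in $r$ and $t$, let $\eta\to0$, $K\to\infty$ and $M\to\infty$, in this order. We obtain $\ln\mathbb E\,e^{-\kappa T(u_r)}\leq-[1-o(1)]\,r\sqrt\kappa$. Equation (\ref{Cheb}) then gives $-\ln Q\geq[1-o(1)]\,r^2/4t$.

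For the opposite bound, give $\mathbf B$ the drift $v\mathbf e_1$, with $v=(1+3\epsilon)r/t$, up to the time $u_1=(1+\epsilon)t$. Consider the event
\[
 T((1-\epsilon)t)\leq t\leq T(u_1),\qquad |\mathbf B_u-vu\,\mathbf e_1|\leq\epsilon r\quad\text{for all }u\leq u_1 .
\]
By Eq.~(\ref{LLN}) and $r\gg\sqrt t$, its probability under the drifted law tends to one. This remains true with the fixed integrable weight $w$. On this event the first coordinate of $\mathbf X_t$ is at least $v(1-\epsilon)t-\epsilon r\geq r$. On it, the density of the original path law with respect to the drifted one is at least $\exp(-v^2u_1/4-\epsilon vr/2)$. Hence $-\ln Q\leq[1+O(\epsilon)]\,r^2/4t$, which completes the proof of Eq.~(\ref{WingG}).

\section{Discussion}

Among the smooth landscape models considered here, a strictly linear MSD occurs only in the equilibrated Ito case. In the Gamma landscape, the PDF of this model departs from the Gaussian at arbitrarily long times in two places.

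At the center, the departure is the static factor $\mathcal C(\mathbf x)$. Equilibrium sampling favors starting points in slow regions, and a returning tracer finds the same region again. A model in which the diffusivity fluctuates independently of the position has no such memory. By Eq.~(\ref{Peak}), the long-time ratio $P/G$ measures the pair correlation of the inverse diffusivity, and its value at the origin is one plus the relative variance of $1/D$.

In the wings, the behavior depends on how $t$ compares with $t_H=\lambda^2/D_0$. For $t\ll t_H$ the Laplace law holds for $\sqrt{D_0t}\ll r\ll\lambda$ and is followed by the $3/2$ law. For $t\gg t_H$ the Gaussian exponent holds for $\sqrt{D_0t}\ll r\ll D_0t/\lambda$ and is again followed by the $3/2$ law. The Gaussian domain thus expands at a constant speed of order $D_0/\lambda$, and the superstatistical formula overestimates the probability of rare displacements far beyond $\lambda$. This does not conflict with the $r\ln r$ exponent of Ref.~\cite{DB}, which concerns $r\to\infty$ at a fixed lattice spacing. Our statements are for the continuum.

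Some cases remain open. We have not computed the exponent of the wings on the boundary $r\asymp D_0t/\lambda$, nor their pre-exponential factors. We have also not treated the endpoint $p=\max(2,1+d/2)$ of the moment condition, or the rate at which the relative height of the peak diverges in $d=1$.

\end{document}
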